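# THE EXACT ASYMPTOTIC RISK FOR THE COVARIANCE MATRIX OF RANDOM EFFECTS UNDER ARBITRARY SMOOTHNESS

Claude

*Autonomous unpublished manuscript*

In the random effect varying-coefficient model, the covariance matrix of the random effects is known to be estimable at the root-$n$ rate when the coefficient functions have two continuous derivatives. We show that this rate, with asymptotic normality and no bias term, can be achieved with no smoothness at all and with clusters of size two. For normal data we then find the exact local asymptotic minimax risk for every Hölder exponent $\alpha$. For $\alpha\ge1/4$ it is the risk of an oracle who knows the coefficient functions. For $\alpha<1/4$ it is the risk in a model whose error variance is an unknown function of the covariates. Explicit estimators attain both values, and the ratio of the two asymptotic variances can be arbitrarily large. Below $1/4$, the error variance itself is not root-$n$ estimable.

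## 1. Introduction.

**1.1. *Theoretical background.*** When the mean of clustered data is modeled nonparametrically, the within cluster covariance is usually estimated from the residuals of a smoother. Sun, Zhang and Tong [15] took this route for the covariance matrix $\Sigma$ of the random effects in a varying-coefficient model. Their Theorem 1 gives root-$n$ asymptotic normality after removal of a bias of order $h^4$, where $h$ is the bandwidth. It requires twice continuously differentiable coefficients and continuity conditions on the design. It also requires a least squares fit within each cluster whose inverse Gram matrix has finite second moments.

Zhang, Fan and Sun [19] extended the method to cluster-level covariates. Related semiparametric covariance models are studied by Fan, Huang and Li [3] and Li and Zhu [6]. Fan and Wu [4] allow a rough mean and reduce the resulting bias by differencing. We know of no earlier result for this model that dispenses with smoothness or identifies the best attainable variance for rough coefficients.

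More is known for independent data. The error variance in univariate regression is root-$n$ estimable exactly when the Hölder exponent of the mean is at least $1/4$. See Wang, Brown, Cai and Levine [17] for fixed designs and Shen, Gao, Witten and Han [13] for random designs. Aronow and Lopatto [1] and Dobriban, Mukherjee, Robins and Wang [2] treat rough multivariate designs. These results concern rates. That an information bound may be unattainable without smoothness goes back to Ritov and Bickel [8] and Robins and Ritov [10]. Here the rate for $\Sigma$ survives, the information bound does not, and we compute the bound that replaces it.

**1.2. *Practical meaning.*** The model of [15] is

$$
y_{ij}=X_{ij}^{\mathrm T}\mathbf a(U_{ij})+Z_{ij}^{\mathrm T}\mathbf e_i+\varepsilon_{ij},\qquad j=1,\dots,n_i,\quad i=1,\dots,m. \tag{1.1}
$$

The covariates $W_{ij}=(U_{ij},X_{ij},Z_{ij})\in\mathbb R^{1+p+q}$ are i.i.d. with unknown law $G$. The $\mathbf e_i$ are i.i.d. with mean zero and covariance $\Sigma$, and the $\varepsilon_{ij}$ are i.i.d. with mean zero and variance $\sigma^2$. The three families are independent. Cluster sizes are bounded, so $n=\sum_i n_i$ is of order $m$. We put $\mu(W)=X^{\mathrm T}\mathbf a(U)$ and $r_{ij}=y_{ij}-\mu(W_{ij})$.

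The matrix $\Sigma$ describes how the effects of the factors $Z$ vary together across clusters. Ideally it could be estimated as accurately as if $\mathbf a(\cdot)$ were known, however irregular $\mathbf a(\cdot)$ may be. This turns out to be true of the rate and false of the constant. A very rough mean can imitate heteroscedastic measurement error, but it cannot imitate dependence between members of a cluster.

Section 2 constructs three estimators. Section 3 gives their limit laws and the matching lower bounds, and Section 4 evaluates the bounds in examples. Conditions and proofs are collected in the Appendix.

## 2. Estimation procedure.

We start with an estimator that needs no tuning. Let $t_{ij}=y_{ij}Z_{ij}$ and $M=E(ZZ^{\mathrm T})$. Two members of a cluster satisfy $\operatorname{cov}(t_{i1},t_{i2})=M\Sigma M$, whatever $\mathbf a(\cdot)$ is. With $\bar t$ and $\tilde M$ the averages of $t_{ij}$ and $Z_{ij}Z_{ij}^{\mathrm T}$, set

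$$
\tilde\Sigma=\tilde M^{-1}\,\frac{\sum_i\sum_{j\ne j'}(t_{ij}-\bar t)(t_{ij'}-\bar t)^{\mathrm T}}{\sum_i n_i(n_i-1)}\,\tilde M^{-1}. \tag{2.1}
$$

Omitting the products with $j=j'$ is a familiar device; see Yao, Müller and Wang [18].

Efficiency requires weights. Let $d=q(q+1)/2$, $\beta=\operatorname{vech}(\Sigma)$ and $\theta=(\beta^{\mathrm T},\sigma^2)^{\mathrm T}$, and write $\Sigma=\sum_{l\le d}\beta_lS_l$ for the corresponding basis of symmetric matrices. For a $k\times q$ matrix $\mathbf z$ with rows $z_j^{\mathrm T}$, define

$$
\Gamma_l=\mathbf zS_l\mathbf z^{\mathrm T}\ \ (l\le d),\qquad \Gamma_{d+1}=I_k,\qquad V=\sum_{l\le d+1}\theta_l\Gamma_l,\qquad D_v=\operatorname{diag}\{v(z_1),\dots,v(z_k)\}.
$$

Let $\pi_k$ be the limiting proportion of clusters of size $k$. Expectations of functions of a cluster refer to a cluster whose size has law $\pi$. The symbol $E_z$ refers to a cluster whose size is $k$ with probability proportional to $k\pi_k$, with $Z_1=z$ and the other rows i.i.d. For $l\le d$ put

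$$
A_l=\tfrac12V^{-1}(\Gamma_l-D_{v_l})V^{-1},\qquad \mathcal I_*=\big(E\operatorname{tr}(A_l\Gamma_{l'})\big)_{l,l'\le d}, \tag{2.2}
$$

where $v_l$ solves the linear integral equation

$$
E_z\{(A_l)_{11}\}=0\quad\text{for all }z. \tag{2.3}
$$

By Lemma A.1 there is exactly one solution in the class $\mathcal V$ of continuous functions that are $O(1+|z|^2)$.

Following Schick [12], we split the sample. Divide the clusters of each size as evenly as possible between a training half and an evaluation half.

*Step 1.* Compute $\tilde\Sigma$ from the training half, and divide that half into two nearly equal parts. On the first part, let $\tilde\mu$ be the histogram regression of $y_{i1}$ on $W_{i1}$, set to zero on empty cells. The partitions are nested in $m$, have $o(m)$ cells and together generate the Borel sets. On the second part, let $\tilde\sigma^2$ be the average of $\{y_{i1}-\tilde\mu(W_{i1})\}^2-Z_{i1}^{\mathrm T}\tilde\Sigma Z_{i1}$. If $\tilde\Sigma$ or $\tilde\sigma^2$ is not positive definite, replace it by the identity. This gives $\tilde\theta$ and $\tilde V$.

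*Step 2.* Obtain $\tilde A_l$ and $\tilde{\mathcal I}_*$ from (2.2) and (2.3), using $\tilde\theta$ and the empirical laws of the cluster size and of $Z$ in the training half. Equation (2.3) then reduces to a finite linear system.

*Step 3.* In the evaluation half put $\tilde r_{ij}=y_{ij}-\tilde\mu(W_{ij})$. An *artificial cluster* of size $k$ is an ordered $k$-tuple of observations from $k$ different clusters. For real and artificial clusters, respectively, define

$$
h_l=\operatorname{tr}\{\tilde A_l(\tilde{\mathbf r}\tilde{\mathbf r}^{\mathrm T}-\tilde V)\},\qquad
h_l^\circ=\operatorname{tr}\{\tilde A_l(\tilde{\mathbf r}\tilde{\mathbf r}^{\mathrm T}-\operatorname{diag}\tilde V)\}.
$$

Let $\bar h$ be the average of $h=(h_l)_{l\le d}$ over the real clusters. Let $\bar h_k^\circ$ be the average of $h^\circ$ over all artificial clusters of size $k$, and let $\hat\pi_k$ be the proportion of real clusters of that size. Form

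$$
\tilde\beta+\tilde{\mathcal I}_*^{-1}T,\qquad T=\bar h-\sum_k\hat\pi_k\bar h^\circ_k. \tag{2.4}
$$

Our main estimator $\hat\beta=\operatorname{vech}(\hat\Sigma)$ is the average of (2.4) and its counterpart with the two halves exchanged.

The error in $\tilde\mu$ biases real and artificial clusters by exactly the same amount. The subtraction in (2.4) is thus a $U$-statistic bias correction in the spirit of Robins, Li, Tchetgen and van der Vaart [9], and here it leaves no remainder.

For smoother coefficients we use Rao's MINQUE [7] with many bins. Divide $[0,1]$ into $J$ equal intervals. In the evaluation half, let $\mathbf B$ be the design matrix of coefficient functions that are constant on these intervals, and let $\mathbf y$ be the stacked responses. Let $\tilde{\mathbf V}$ and $\boldsymbol\Gamma_l$ be block diagonal with blocks $\tilde V$ and $\Gamma_l$. Let $Q$ be the projection onto the orthogonal complement of the columns of $\tilde{\mathbf V}^{-1/2}\mathbf B$, and put $F_l=\tilde{\mathbf V}^{-1/2}\boldsymbol\Gamma_l\tilde{\mathbf V}^{-1/2}$. Solve

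$$
\sum_{l'\le d+1}\operatorname{tr}(QF_lQF_{l'})\,\theta_{l'}=\mathbf y^{\mathrm T}\tilde{\mathbf V}^{-1/2}QF_lQ\tilde{\mathbf V}^{-1/2}\mathbf y,\qquad l\le d+1. \tag{2.5}
$$

Averaging over the two choices of training half gives $\check\theta=(\check\beta^{\mathrm T},\check\sigma^2)^{\mathrm T}$. Throughout, singular matrices are inverted in the generalized sense.

## 3. Asymptotic properties.

For symmetric matrix functions of a cluster, let

$$
\langle B,B'\rangle=\tfrac12E\operatorname{tr}(V^{-1}BV^{-1}B'),\qquad \|B\|_V^2=\langle B,B\rangle.
$$

For normal data with $\mathbf a(\cdot)$ known, the Fisher information for $\theta$ is $\mathcal I=(\langle\Gamma_l,\Gamma_{l'}\rangle)_{l,l'\le d+1}$. Let $\mathcal I_0^{-1}$ be the $\beta$-block of $\mathcal I^{-1}$. For $b\in\mathbb R^d$ and $\Gamma_b=\sum_l b_l\Gamma_l$, we have

$$
b^{\mathrm T}\mathcal I_0b=\min_{t\in\mathbb R}\|\Gamma_b-tI\|_V^2,\qquad
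b^{\mathrm T}\mathcal I_*b=\min_{v\in\mathcal V}\|\Gamma_b-D_v\|_V^2. \tag{3.1}
$$

The second identity is proved in Lemma A.1. Hence $\mathcal I_*\preceq\mathcal I_0$, with equality if and only if every $v_l(Z)$ is almost surely constant. Let $\Omega_*$ and $\Omega$ be the covariance matrices of the vectors with entries

$$
s_l=\operatorname{tr}\{A_l(\mathbf r\mathbf r^{\mathrm T}-V)\}\ \ (l\le d),\qquad
s_l^0=\tfrac12\operatorname{tr}\{V^{-1}\Gamma_lV^{-1}(\mathbf r\mathbf r^{\mathrm T}-V)\}\ \ (l\le d+1).
$$

For normal data, $\Omega_*=\mathcal I_*$ and $\Omega=\mathcal I$.

To obtain local uniformity we let the model $P=(\theta,G,\mathbf a)$ depend on $m$, keeping the laws of $\Sigma^{-1/2}\mathbf e$ and $\varepsilon/\sigma$ fixed. We write $P_m\to P$ if

$$
\theta_m\to\theta,\qquad \|dG_m/dG-1\|_\infty\to0,\qquad \int(\mu_m-\mu)^4\,dG\to0.
$$

A fixed model is a special case.

**THEOREM 1.** *Suppose that conditions* (1) *and* (2) *of the Appendix hold. Then $m^{1/2}\operatorname{vech}(\tilde\Sigma-\Sigma)$ converges in distribution to a centered normal law. It is $O_P(1)$ uniformly over any family of models in which the moments in* (2) *and $\|M^{-1}\|$ are bounded.*

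**THEOREM 2.** *Suppose that conditions* (1)–(3) *hold. Under every sequence $P_m\to P$,*

$$
m^{1/2}(\hat\beta-\beta_m)\xrightarrow{D}N(0,\ \mathcal I_*^{-1}\Omega_*\mathcal I_*^{-1}).
$$

*For normal data the limiting covariance is $\mathcal I_*^{-1}$.*

Both theorems allow any measurable $\mathbf a(\cdot)$ with $E\mu(W)^4<\infty$. They place no regularity condition on the law of $U$, and they allow $n_i<q$. The proof of Theorem 2 shows that the average of $hh^{\mathrm T}$ estimates $\Omega_*$ consistently, so Wald intervals are available.

**THEOREM 3.** *Suppose that conditions* (1)–(4) *hold, that $P_m\to P$, and that $|\mathbf a_m(u)-\mathbf a_m(u')|\le L_m|u-u'|^\alpha$. If $J=o(m)$ and $L_m^2J^{-2\alpha}=o(m^{-1/2})$, then*

$$
m^{1/2}(\check\theta-\theta_m)\xrightarrow{D}N(0,\ \mathcal I^{-1}\Omega\,\mathcal I^{-1}).
$$

*For normal data the limiting covariance of $\check\beta$ is $\mathcal I_0^{-1}$.*

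For bounded $L_m$, the single choice $J=\lceil m/\log m\rceil$ works for all $\alpha>1/4$.

Our main result is that these limits cannot be improved. For $0<\alpha\le1$ put

$$
\|f\|_\alpha=\sup_u|f(u)|+\sup_{u\neq u'}\frac{|f(u)-f(u')|}{|u-u'|^\alpha}.
$$

Let $\mathcal N_\alpha(P,\delta)$ consist of the normal models $P'$ with

$$
|\theta'-\theta|\le\delta,\qquad\|dG'/dG-1\|_\infty\le\delta,\qquad\|\mathbf a'-\mathbf a\|_\alpha\le\delta.
$$

Let $\ell\ge0$ be a bounded continuous loss with convex symmetric sublevel sets. Define

$$
\mathcal R_m(\alpha,\delta)=\inf_{T_m}\sup_{P'\in\mathcal N_\alpha(P,\delta)}E_{P'}\ell\{m^{1/2}(T_m-\beta')\},
$$

where the infimum is over all estimators. Put $\rho_0(P)=E\ell\{N(0,\mathcal I_0^{-1})\}$ and $\rho_*(P)=E\ell\{N(0,\mathcal I_*^{-1})\}$.

**THEOREM 4.** *Suppose that conditions* (1)–(5) *hold. Then*

$$
\lim_{\delta\downarrow0}\liminf_{m\to\infty}\mathcal R_m(\alpha,\delta)=\lim_{\delta\downarrow0}\limsup_{m\to\infty}\mathcal R_m(\alpha,\delta)=
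\begin{cases}\rho_*(P),&0<\alpha<1/4,\\ \rho_0(P),&1/4\le\alpha\le1.\end{cases}
$$

*The first value is attained by $\hat\beta$. If $\alpha>1/4$ and $\|\mathbf a\|_\alpha<\infty$, the second is attained by $\check\beta$ with $J=\lceil m/\log m\rceil$. Moreover, if $\alpha<1/4$, then for all $\delta,K>0$,*

$$
\inf_{T_m}\sup_{P'\in\mathcal N_\alpha(P,\delta)}P'\{m^{1/2}|T_m-\sigma'^2|>K\}\to1. \tag{3.2}
$$

Giving up uniformity does not restore the oracle bound. Let $\mathcal S$ be the set of normal models $P'$ satisfying condition (3), $\|dG'/dG-1\|_\infty<1/2$ and $\|\mathbf a'-\mathbf a\|_\alpha<\infty$. Metrize it by the sum of the three distances used above. It is an open subset of a complete metric space, and hence a Baire space.

**COROLLARY 1.** *Suppose that conditions* (1)–(5) *hold and $\alpha<1/4$. For any estimators $T_m$, the set of $P'\in\mathcal S$ with*

$$
\limsup_{m\to\infty}E_{P'}\ell\{m^{1/2}(T_m-\beta')\}<\rho_*(P')
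$$

*is meager. In particular, if $\rho_0(P)<\rho_*(P)$, no estimator attains the oracle risk at every fixed model in a neighborhood of $P$.*

Theorems 1–3 are distribution-free, whereas optimality is claimed only at normal laws. The lower bound for $\alpha<1/4$ uses the fact that $G$ is unknown and may be rough. At $\alpha=1/4$ the order of limits matters, and we do not determine the risk over a ball of fixed radius. Nor do we determine the slower rate for $\sigma^2$ that lies behind (3.2).

## 4. Examples.

**EXAMPLE 1.** In the random intercept model, $Z\equiv1$, every $v(Z)$ is constant, so $\mathcal I_*=\mathcal I_0$. For normal data, $\hat\Sigma$ therefore matches the oracle for every measurable $\mathbf a(\cdot)$ satisfying condition (2). This is so even though, by (3.2), $\sigma^2$ is not root-$n$ estimable over rough classes.

**EXAMPLE 2.** Let $q=1$, $n_i=2$ and $\Sigma=\sigma^2=1$, and let $Z$ be Bernoulli with mean $\lambda$. For $\lambda<1$ the estimator of [15] is undefined, since some clusters have a zero Gram matrix. Enumerating the cluster types gives

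$$
2\|\Gamma_1-D_v\|_V^2=2(1-\lambda)v(0)^2+\frac{\lambda(1-\lambda)}2\{1-v(1)\}^2+\lambda^2\Big[\frac{\{2-v(1)\}^2}9+v(1)^2\Big].
$$

By (3.1),

$$
\mathcal I_*=\frac{\lambda^2(5-\lambda)}{9+11\lambda},\qquad
\mathcal I_0=\frac{\lambda(9-10\lambda+6\lambda^2-\lambda^3)}{36-27\lambda+11\lambda^2}.
$$

Table 1 gives some values. As $\lambda\to0$, the ratio $\mathcal I_0/\mathcal I_*$ grows like $9/(20\lambda)$.

TABLE 1. *Optimal asymptotic variances in Example 2*

| $\lambda$ | 1 | 0.5 | 0.2 | 0.1 |
|---|---|---|---|---|
| $\alpha\ge1/4$ | 5.00 | 9.40 | 21.46 | 41.46 |
| $\alpha<1/4$ | 5.00 | 12.89 | 58.33 | 206.12 |

**EXAMPLE 3.** The independence of covariates within clusters, assumed in [15], cannot simply be dropped from Theorems 1 and 2. Let $U_{ij}=U_i$, $X=Z=1$ and $n_i=k$, with normal data and $\sigma^2$ known. The cluster means are then sufficient, and they follow a nonparametric regression with error variance $\Sigma+\sigma^2/k$. For $\alpha<1/4$, the lower bound of [13] rules out any minimax rate faster than $m^{-4\alpha/(4\alpha+1)}$.

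## APPENDIX

The theorems refer to the following conditions.

(1) $n_i\le N$, and the proportion of clusters of size $k$ tends to $\pi_k$, where $\pi_1<1$.

(2) $E|\mathbf e|^4$, $E\varepsilon^4$, $E|Z|^4$ and $E\mu(W)^4$ are finite, and $M$ is nonsingular.

(3) $\Sigma$ is positive definite and $\sigma^2>0$.

(4) $U\in[0,1]$, and $E|X|^{4+\epsilon}<\infty$ for some $\epsilon\in(0,4]$.

(5) $\mathbf e$ and $\varepsilon$ are normal, $U$ has a bounded density, and $P(X=0)=0$.

Below, $c$ and $C$ are positive constants, $\|\cdot\|$ is the operator norm, and $V^{jj'}$ are the entries of $V^{-1}$. Put

$$
\varrho(z)=1+|z|^2,\qquad \Lambda(\mathbf z)=\min_j\Big(1+\sum_{j'\ne j}|z_{j'}|^2\Big).
$$

The proofs rest on five lemmas.

**LEMMA A.1.** *Assume* (1)–(3).

(a) *Equation* (2.3) *has a unique solution in $\mathcal V$, the matrix $D_{v_l}$ is the orthogonal projection of $\Gamma_l$ onto $\{D_v:v\in\mathcal V\}$, and $\mathcal I_*$ is positive definite.*

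(b) *Let a sequence of parameters, size distributions on $\{1,\dots,N\}$ and laws of $Z$ converge to $\theta$, $\pi$ and the law of $Z$, the last weakly and with convergence of $E|Z|^4$. Then the corresponding $v_l$ and $A_l$ converge locally uniformly, $\mathcal I_*$ converges, and eventually $\|A_l\|\le C\Lambda$.*

PROOF. All constants are uniform near $\theta$. We have

$$
\sigma^2I\preceq V\preceq N\operatorname{diag}V,\qquad -CV\preceq\Gamma_l\preceq CV.
$$

The Schur complement formula gives

$$
1/V^{jj}=\sigma^2+z_j^{\mathrm T}\Big(\Sigma^{-1}+\sigma^{-2}\sum_{j'\ne j}z_{j'}z_{j'}^{\mathrm T}\Big)^{-1}z_j .
$$

Thus $\varrho(z_j)V^{jj}$ is at least $c$, and is at most both $C\varrho(z_j)$ and $C(1+\sum_{j'\ne j}|z_{j'}|^2)$. Consequently

$$
c\le\varrho(z_j)V^{jj}\le C\Lambda,\qquad
\|B\|_V^2\ge cE\sum_{j,j'}\frac{B_{jj'}^2}{\varrho(Z_j)\varrho(Z_{j'})}, \tag{A.1}
$$

where the last inequality uses $V\preceq N\operatorname{diag}V$.

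With $\kappa(z)=E_z(V^{11})^2$, equation (2.3) reads

$$
\kappa(z)v(z)=E_z(V^{-1}\Gamma_lV^{-1})_{11}-E_z\sum_{j\ge2}(V^{1j})^2v(Z_j). \tag{A.2}
$$

Integrating against $u\in\mathcal V$ gives $\langle\Gamma_l-D_v,D_u\rangle=0$. So any solution in $\mathcal V$ gives the projection. Two solutions agree almost everywhere by (A.1), and then everywhere by (A.2). If $Z$ has finite support, the finite-dimensional projection solves (A.2) on the support, and (A.2) extends it continuously to all $z$.

We next bound the solution. We have $|(V^{-1}\Gamma_lV^{-1})_{11}|\le CV^{11}$, $(V^{1j})^2\le CV^{11}$ and $\kappa^{1/2}\ge c/\varrho$. The Cauchy–Schwarz inequality in (A.2) therefore yields

$$
\|v/\varrho\|_\infty\le C(1+\|v\|_{L^2}).
$$

In particular, the solution for a finitely supported law belongs to $\mathcal V$. Also $\|v/\varrho\|_{L^2}\le C\|D_v\|_V\le C\|\Gamma_l\|_V\le C$. Hence, for any $R$,

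$$
\|v\|_{L^2}\le C(1+R^2)+\|v/\varrho\|_\infty\big[E\{\varrho(Z)^2\,1(|Z|>R)\}\big]^{1/2}.
$$

Along a sequence as in (b), $\varrho(Z)^2$ is uniformly integrable. For a large fixed $R$ the last term can be absorbed, and we obtain $|v|\le C\varrho$ uniformly.

The kernels in (A.2) are bounded and continuous in $(\theta,\mathbf z)$. Together with $|v|\le C\varrho$ and uniform integrability, this makes the solutions equicontinuous on compact sets. By the Arzelà–Ascoli theorem they have locally uniform subsequential limits, and each limit lies in $\mathcal V$ and solves the limiting equation. Applied to finitely supported approximations, this proves existence. Applied to a general sequence, it proves convergence of $v_l$, by uniqueness.

By orthogonality, $(\mathcal I_*)_{ll'}=\langle\Gamma_l-D_{v_l},\Gamma_{l'}-D_{v_{l'}}\rangle$, which gives (3.1). The integrand is at most $C\sum_j\varrho(Z_j)^2$, so $\mathcal I_*$ converges. The off-diagonal entries of $\Gamma_b-D_v$ are $Z_j^{\mathrm T}S_bZ_{j'}$, where $S_b=\sum_l b_lS_l$. Since $E(Z_1^{\mathrm T}S_bZ_2)^2=\operatorname{tr}(S_bMS_bM)>0$ for $b\neq0$, (A.1) and $\pi_1<1$ show that $\mathcal I_*$ is positive definite. Finally,

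$$
\|A_l\|\le C+C\sum_j|v_l(z_j)|V^{jj}\le C\Lambda.\qquad\square
$$

**LEMMA A.2.** *Assume* (1)–(3) *and $P_m\to P$. Then $\int(\tilde\mu-\mu_m)^4dG_m\to0$ and $\tilde\theta\to\theta$ in probability, and $\tilde\beta-\beta_m=O_P(m^{-1/2})$.*

PROOF. The last claim follows from Theorem 1, whose proof below uses no lemma.

For the first we use the truncation argument of Stone [14]. Write $y=y'+y''$, where $y'$ is $y$ clipped to $[-R,R]$. By Jensen's inequality in each cell, the histogram of $y''$ and the cellwise expectation of $y''$ both have fourth moment at most $E(y'')^4$. This is uniformly small for large $R$, because $y^4$ is uniformly integrable.

A cell of probability $\omega$ with $\nu$ observations contributes at most $\omega R^2E\{2/(\nu+1)\}\le CR^2/m$ to the mean squared difference between the histogram of $y'$ and its cellwise expectation. There are $o(m)$ cells and the difference is bounded, so it tends to zero in $L^4$.

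The cellwise expectation of $y$ is that of $\mu_m$. Its $L^4(G_m)$ distance from $\mu_m$ is at most twice the distance from $\mu_m$ to the cellwise constant functions. The latter tends to zero by martingale convergence under $G$ and by $P_m\to P$. This proves the first claim. Chebyshev's inequality on the second part of the training half now gives $\tilde\sigma^2\to\sigma^2$. $\square$

The next lemma is a cluster version of Hoeffding's projection [5].

**LEMMA A.3.** *Consider $m'$ clusters containing $n'$ observations $O_{ij}=(W_{ij},y_{ij})$. Let $\bar g$ be the average of a function $g$ over all artificial clusters of size $k\le N$, and let $g_t(O_t)=E(g\mid O_t)-Eg$. Then*

$$
\bar g-Eg=\frac1{n'}\sum_{i,j}\sum_{t=1}^kg_t(O_{ij})+\xi,\qquad E\xi^2\le\frac{C\,Eg^2}{m'^2}.
$$

PROOF. The members of an artificial cluster are i.i.d. Put $g^\perp=g-Eg-\sum_tg_t$. If two artificial clusters draw on at most one common real cluster, their values of $g^\perp$ are uncorrelated, as conditioning on that cluster shows. The remaining pairs form a proportion $O(m'^{-2})$ of all pairs.

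A given observation occupies a given position in a proportion $\{1+O(1/m')\}/n'$ of the artificial clusters. Replacing these proportions by $1/n'$ causes a centered error with variance $O(m'^{-3})Eg^2$. $\square$

**LEMMA A.4.** *Let $\eta\sim N(0,1)$, and let $\xi$ be symmetric and independent of $\eta$, with $|\xi|\le\tau$. The squared Hellinger distance from the law of $\xi+\eta$ to $N(0,1)$ is at most $C\tau^4$. Its squared Hellinger distance to $N(0,1+E\xi^2)$ is at most $C\tau^8$.*

PROOF. We may assume $\tau\le1/2$. Let $\xi'\sim N(0,s^2)$ with $s\le\tau$, independent of $\eta$. Let $f$, $f'$ and $\varphi$ be the densities of $\xi+\eta$, $\xi'+\eta$ and $\eta$. Then $f'\ge\varphi/2$, and expansion in Hermite polynomials gives

$$
\int\frac{(f-f')^2}{f'}\le2\int\frac{(f-f')^2}{\varphi}=2\sum_k\frac{(E\xi^k-E\xi'^k)^2}{k!}.
$$

The $k$th summand is at most $4\tau^{2k}$. It vanishes for $k\le1$ if $s=0$, and for $k\le3$ if $s^2=E\xi^2$. $\square$

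**LEMMA A.5.** *Suppose that, for every vector $b$, under $Q_{m,0}$,*

$$
\log\frac{dQ_{m,b}}{dQ_{m,0}}=b^{\mathrm T}\Delta_m-\tfrac12b^{\mathrm T}\mathcal Jb+o_P(1),\qquad\Delta_m\xrightarrow{D}N(0,\mathcal J),
$$

*with $\mathcal J$ positive definite. For any fixed matrix $L$ and any estimators $T_m$,*

$$
\sup_{F\text{ finite}}\liminf_{m\to\infty}\max_{b\in F}E_{Q_{m,b}}\ell\{m^{1/2}(T_m-\beta)-Lb\}\ge E\ell\{N(0,L\mathcal J^{-1}L^{\mathrm T})\}.
$$

This is the Hájek–Le Cam theorem; see van der Vaart and Wellner ([16], Theorem 3.11.5).

**PROOF OF THEOREM 1.** Given $\mathbf e_i$, the $t_{ij}$ are i.i.d. with mean $Et+M\mathbf e_i$ and second moment at most $C(1+|\mathbf e_i|^2)$. Thus, for $j\ne j'$, the matrix $(t_{ij}-Et)(t_{ij'}-Et)^{\mathrm T}$ has mean $M\Sigma M$ and second moment at most $C(1+E|\mathbf e|^4)$.

Replacing $\bar t$ by $Et$ in (2.1) changes the middle factor by products of two centered averages, which are $O_P(m^{-1})$. After this replacement, the middle factor and $\tilde M$ are averages of independent cluster-level terms, with means $M\Sigma M$ and $M$ and bounded variances. Chebyshev's inequality gives the uniform rate. The central limit theorem for each cluster size and the delta method give normality. $\square$

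**PROOF OF THEOREM 2.** The empirical law of $Z$ in the training half converges in probability, weakly and with its fourth moment. By Lemmas A.1 and A.2 and the subsequence principle, we may condition on the training half and assume that

$$
\tilde\theta\to\theta,\quad\tilde{\mathcal I}_*\to\mathcal I_*,\quad\tilde A_l\to A_l\text{ pointwise},\quad\|\tilde A_l\|\le C\Lambda,\quad\int(\mu_m-\tilde\mu)^4dG_m\to0.
$$

Expectations are now under $P_m$. Let $V_m$ be $V$ at $\theta_m$, and let $\mathbf f$ be the vector of values of $\mu_m-\tilde\mu$ in a cluster, so that $\tilde{\mathbf r}=\mathbf r+\mathbf f$.

We first compute the mean of $T$. Given the covariates, $h_l$ and $h_l^\circ$ have means

$$
\mathbf f^{\mathrm T}\tilde A_l\mathbf f+\operatorname{tr}\{\tilde A_l(V_m-\tilde V)\}\quad\text{and}\quad\mathbf f^{\mathrm T}\tilde A_l\mathbf f+\operatorname{tr}\{\tilde A_l\operatorname{diag}(V_m-\tilde V)\}.
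$$

Real and artificial clusters of a given size have the same covariate law. The terms in $\mathbf f$ and $\tilde\sigma^2$ therefore cancel exactly, and

$$
ET=H(\beta_m-\tilde\beta),\qquad H_{ll'}=\sum_k\hat\pi_kE\big[\operatorname{tr}\{\tilde A_l(\Gamma_{l'}-\operatorname{diag}\Gamma_{l'})\}\mid\text{size }k\big]. \tag{A.3}
$$

Since $\operatorname{diag}\Gamma_{l'}=D_u$ for some $u\in\mathcal V$, dominated convergence and orthogonality give $H\to\mathcal I_*$.

We turn to the fluctuations. If $g_j$ is a function of $(W_j,\mathbf e,\varepsilon_j)$, then $\Lambda\le1+\sum_{j'\ne j}|Z_{j'}|^2$ and independence give

$$
E(\Lambda^2g_j^4)\le CEg_j^4. \tag{A.4}
$$

Put $s_{m,l}=\operatorname{tr}\{A_l(\mathbf r\mathbf r^{\mathrm T}-V_m)\}$, which has mean zero. Then

$$
h_l-s_{m,l}=\operatorname{tr}\{(\tilde A_l-A_l)(\mathbf r\mathbf r^{\mathrm T}-V_m)\}+2\mathbf f^{\mathrm T}\tilde A_l\mathbf r+\mathbf f^{\mathrm T}\tilde A_l\mathbf f+\operatorname{tr}\{\tilde A_l(V_m-\tilde V)\}.
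$$

The first term has conditional second moment at most $C\|\tilde A_l-A_l\|^2\sum_j\varrho(Z_j)^2$. It tends to zero in $L^2$ by (A.4) and dominated convergence. The other three tend to zero in $L^2$ by (A.4) and the Cauchy–Schwarz inequality. Hence, with $m'$ the number of evaluation clusters,

$$
\bar h-E\bar h=\frac1{m'}\sum_i s_m(i)+o_P(m^{-1/2}). \tag{A.5}
$$

The same argument shows that, on artificial clusters, $h_l^\circ$ differs by $o(1)$ in $L^2$ from

$$
s_l^\circ=\operatorname{tr}\{A_l(\mathbf r\mathbf r^{\mathrm T}-\operatorname{diag}V_m)\},
$$

and that $s^\circ_l$ is bounded in $L^2$. The members of an artificial cluster are independent, so

$$
E(s_l^\circ\mid O_t)=E\{(A_l)_{tt}\mid Z_t\}\,(r_t^2-Z_t^{\mathrm T}\Sigma_mZ_t-\sigma_m^2).
$$

After summing over positions and sizes, the first factor becomes

$$
\sum_kk\hat\pi_kE\{(A_l)_{11}\mid Z_1=z,\text{ size }k\}.
$$

Under $G$ and $\pi$ this is zero, by (2.3). Under $G_m$ and $\hat\pi$ it is $o(1)$ uniformly in $z$, because $dG_m/dG\to1$ uniformly and $E(\Lambda\mid Z_1=z)\le C$. So the pooled linear term in Lemma A.3 is an average of centered variables whose variance tends to zero, and these are independent across clusters. It follows that

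$$
\sum_k\hat\pi_k(\bar h_k^\circ-E\bar h_k^\circ)=o_P(m^{-1/2}). \tag{A.6}
$$

Combine (A.3), (A.5) and (A.6) with $\tilde\beta-\beta_m=O_P(m^{-1/2})$, and average over the two halves. This gives

$$
m^{1/2}(\hat\beta-\beta_m)=\mathcal I_*^{-1}m^{-1/2}\sum_{i=1}^ms_m(i)+o_P(1).
$$

Written in terms of $\Sigma_m^{-1/2}\mathbf e$ and $\varepsilon/\sigma_m$, the variables $|s_m|^2$ have a fixed integrable envelope, by (A.4). The Lindeberg–Feller theorem therefore applies, with limiting covariance $\Omega_*$. $\square$

**PROOF OF THEOREM 3.** Condition on the training half, assuming as before that $\tilde\theta\to\theta$, and then on the covariates. The matrices $F_l$ have bounded norm. Write $\tilde{\mathbf V}^{-1/2}\mathbf r=\Psi\boldsymbol\eta$, where $\boldsymbol\eta$ stacks the standardized random effects and errors. Then $\Psi\Psi^{\mathrm T}=\sum_l\theta_{m,l}F_l$ and $\|\Psi\|\le C$. The vector $\boldsymbol\eta$ has independent centered blocks of bounded dimension and bounded fourth moments, so

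$$
\operatorname{var}(\boldsymbol\eta^{\mathrm T}B\boldsymbol\eta)\le C\operatorname{tr}(B^2)\quad\text{for symmetric }B. \tag{A.7}
$$

Approximating $\mathbf a_m$ by a step function gives $Q\tilde{\mathbf V}^{-1/2}\mathbf y=Q(\Psi\boldsymbol\eta+\mathbf b)$, where

$$
|\mathbf b|^2\le CL_m^2J^{-2\alpha}\sum_{i,j}|X_{ij}|^2=o_P(m^{1/2}).
$$

At $\theta_m$, the right side of (2.5) minus the left side is the centered version of $\boldsymbol\eta^{\mathrm T}\Psi^{\mathrm T}QF_lQ\Psi\boldsymbol\eta$, plus $O_P(|\mathbf b|+|\mathbf b|^2)=o_P(m^{1/2})$.

The matrix $QF_lQ-F_l$ has bounded norm and rank at most $2pJ=o(m)$. By (A.7), deleting $Q$ changes the centered form by $o_P(m^{1/2})$. So does replacing $\tilde V$ by $V$, since $\|V^{-1/2}\tilde VV^{-1/2}-I\|\le C|\tilde\theta-\theta|$ uniformly in $\mathbf z$. What remains is

$$
\sum_i\operatorname{tr}\{V^{-1}\Gamma_lV^{-1}(\mathbf r_i\mathbf r_i^{\mathrm T}-V_m)\}.
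$$

For the same two reasons, $m'^{-1}\operatorname{tr}(QF_lQF_{l'})\to2\mathcal I_{ll'}$ in probability. The matrix $\mathcal I$ is positive definite, because $\mathcal I_0\succeq\mathcal I_*$ and $\|I\|_V>0$. Averaging over the halves and applying the Lindeberg–Feller theorem completes the proof. $\square$

**PROOF OF THEOREM 4.** *Upper bounds.* By a diagonal argument, it suffices to bound the maximal risk over $\mathcal N_\alpha(P,\delta_m)$ for an arbitrary sequence $\delta_m\downarrow0$. Any choice of $P_m$ from these sets satisfies $P_m\to P$. Theorem 2 therefore gives the bound $\rho_*(P)$, attained by $\hat\beta$. If $\alpha>1/4$ and $\|\mathbf a\|_\alpha<\infty$, Theorem 3 gives the bound $\rho_0(P)$, attained by $\check\beta$.

For general $\mathbf a$ and $\alpha\ge1/4$, apply $\check\beta$ to $y_{ij}-X_{ij}^{\mathrm T}\mathbf a(U_{ij})$, where $\mathbf a$ is the center of the neighborhood. Take $L_m=\delta_m$ and $J=\lceil m\delta_m\rceil$. Then $L_m^2J^{-2\alpha}\le\delta_m^{3/2}m^{-1/2}$, so Theorem 3 again applies.

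*A prior for $\alpha<1/4$.* Random bumps on small cells are used in [13, 17]. Priors that couple the design density to the regression function are used by Robins, Tchetgen Tchetgen, Li and van der Vaart [11] and in [1]. We use such a coupling to reproduce the variance functions $v_l$.

Choose $\kappa>0$ with $\alpha(1+\kappa)<1/4$. Put $R=\log m$, and divide $[0,1]$ into $J=\lceil m^{1+\kappa}\rceil$ equal cells $I$. Since $P(X=0)=0$, Fubini's theorem provides a unit vector $\gamma$ such that $x=\gamma^{\mathrm T}X\ne0$ almost surely. Put $v_{d+1}\equiv1$ and

$$
\phi(u)=\min\{1,RJ\operatorname{dist}(u,J^{-1}\mathbb Z)\},\qquad\chi=1(|x|\ge1/R,\ |Z|\le R),
$$

$$
w(W)=-\chi x^{-2}\big(v_1(Z),\dots,v_{d+1}(Z)\big)^{\mathrm T},\qquad\bar w_I=E_G(w\mid U\in I),
$$

with $\bar w_I=0$ on null cells. Then $|w|\le CR^4$.

Draw $\zeta_I\in\{\pm1\}^{d+1}$ and $\iota_I\in\{\pm1\}$ uniformly and independently. For fixed $b\in\mathbb R^{d+1}$ and large $m$, define a random model by $\theta'=\theta+m^{-1/2}b$ and, on the cell $I$,

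$$
\frac{dG'}{dG}=1+R^{-5}\zeta_I^{\mathrm T}(w-\bar w_I),\qquad\mathbf a'(u)=\mathbf a(u)+\gamma\phi(u)\xi_I,
$$

$$
\xi_I=\iota_Im^{-1/4}\{R^6+b^{\mathrm T}(R^5\zeta_I+\bar w_I)\}^{1/2}.
$$

The expression in braces lies in $[0,2R^6]$. The law $G'$ gives every cell the same probability as $G$ does. Moreover,

$$
\|dG'/dG-1\|_\infty\le C/R,\qquad\|\mathbf a'-\mathbf a\|_\alpha\le Cm^{-1/4}R^3(RJ)^\alpha\to0.
$$

For any $\delta>0$, all these models therefore lie in $\mathcal N_\alpha(P,\delta)$ when $m$ is large. Let $\bar P_b$ be the mixture law of the sample.

*Reduction to a heteroscedastic normal model.* The law of the covariates $\mathcal D$ under $\bar P_b$ does not depend on $b$. Their likelihood factorizes over cells, so given $\mathcal D$ the $\xi_I$ are independent and symmetric. If $I$ contains a single observation $W$, Bayes' formula gives $E(\zeta_I\mid\mathcal D)=R^{-5}\{w(W)-\bar w_I\}$. In that case

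$$
E(\xi_I^2\mid\mathcal D)=m^{-1/2}\{R^6+b^{\mathrm T}w(W)\}. \tag{A.8}
$$

Let $Q_b$ have the same covariate law and random effects as $\bar P_b$, and mean $\mu$. Given $\mathcal D$, let its errors be independent normal with variances

$$
\sigma'^2+m^{-1/2}\phi(U_{ij})^2x_{ij}^2\{R^6+b^{\mathrm T}w(W_{ij})\}.
$$

Under $\bar P_b$, the corresponding errors are $\varepsilon_{ij}+\phi(U_{ij})x_{ij}\xi_I$. We compare the two conditional error laws cell by cell. Put $\tau_I^2=m^{-1/2}R^6\sum_{U_{ij}\in I}x_{ij}^2$.

If $I$ contains one observation, (A.8) and Lemma A.4 bound the squared Hellinger distance by $C\min(1,\tau_I^8)\le C\tau_I^{4+\epsilon}$. The expected sum over such cells is at most $Cm^{-\epsilon/4}R^{12+3\epsilon}$.

If $I$ contains $\nu_I\ge2$ observations, both laws are within squared distance $C\tau_I^4$ of the law of independent $N(0,\sigma'^2)$ errors. For $\bar P_b$, rotate the vector $(\phi(U_{ij})x_{ij})$ onto the first axis and use Lemma A.4. For $Q_b$, add the distances between the univariate normal laws. Now

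$$
\tau_I^4\le2m^{-1}R^{12}(\nu_I-1)\sum_{U_{ij}\in I}x_{ij}^4,
$$

and each cell has probability at most $C/J$. The expected sum over these cells is therefore at most $CR^{12}m/J$.

Both bounds tend to zero. Squared Hellinger distance is subadditive over products, and adding $\mu(W_{ij})+Z_{ij}^{\mathrm T}\mathbf e_i$ cannot increase total variation distance. Hence

$$
\|\bar P_b-Q_b\|_{\mathrm{TV}}\to0\quad\text{for every fixed }b. \tag{A.9}
$$

*Local asymptotic normality.* Under $Q_b$ and given $\mathcal D$, the clusters are independent and normal, with covariances

$$
V_i^0+m^{-1/2}\sum_{l\le d+1}b_l\{\Gamma_l-\operatorname{diag}(\phi^2\chi v_l)\},\qquad V_i^0=V+m^{-1/2}R^6\operatorname{diag}(\phi^2x^2).
$$

Put

$$
B_{li}=(V_i^0)^{-1/2}\{\Gamma_l-\operatorname{diag}(\phi^2\chi v_l)\}(V_i^0)^{-1/2},
$$

so that $\|B_{li}\|\le CR^2$. Under $Q_0$, the vectors $\eta_i=(V_i^0)^{-1/2}\mathbf r_i$ are standard normal and independent of $\mathcal D$. A Taylor expansion, with remainder $O_P(m^{-1/2}R^6)$, gives

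$$
\log\frac{dQ_b}{dQ_0}=b^{\mathrm T}\Delta_m-\tfrac12b^{\mathrm T}\mathcal J_mb+o_P(1), \tag{A.10}
$$

$$
\Delta_{m,l}=\frac1{2m^{1/2}}\sum_i(\eta_i^{\mathrm T}B_{li}\eta_i-\operatorname{tr}B_{li}),\qquad(\mathcal J_m)_{ll'}=\frac1{2m}\sum_i\operatorname{tr}(B_{li}B_{l'i}).
$$

We have $P(\phi^2\chi\ne1)\to0$ and $V_i^0-V\to0$ in probability. Also $|\operatorname{tr}(B_{li}B_{l'i})|\le C\sum_j\varrho(Z_{ij})^2$. Given the signs, the covariates are i.i.d. with density $1+O(1/R)$ relative to $G$. Dominated convergence and the law of large numbers thus yield

$$
(\mathcal J_m)_{ll'}\xrightarrow{P}\langle\Gamma_l-D_{v_l},\Gamma_{l'}-D_{v_{l'}}\rangle.
$$

The limit is $\mathcal J=\operatorname{diag}(\mathcal I_*,0)$, because $\Gamma_{d+1}=D_{v_{d+1}}$. Lyapunov's theorem, applied conditionally on $\mathcal D$, gives $\Delta_m\xrightarrow{D}N(0,\mathcal J)$.

*Lower bounds.* Restrict to $b_{d+1}=0$. The maximal risk over $\mathcal N_\alpha(P,\delta)$ is at least the risk under each mixture $\bar P_b$. Since $\ell$ is bounded, (A.9) allows us to replace $\bar P_b$ by $Q_b$. Lemma A.5 now gives $\liminf_m\mathcal R_m(\alpha,\delta)\ge\rho_*(P)$.

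Next take $b=(0,\dots,0,t)^{\mathrm T}$. Then (A.10) tends to zero in probability, so $\|\bar P_b-\bar P_0\|_{\mathrm{TV}}\to0$. For $t=3K,6K,\dots,3kK$, the events $\{|m^{1/2}(T_m-\sigma^2)-t|\le K\}$ are disjoint. One of them therefore has probability at most $1/k+o(1)$ under its own mixture. As $k$ is arbitrary, (3.2) follows.

Finally, for $\alpha\ge1/4$ keep $G$ and $\mathbf a$ fixed and vary only $\theta$. The calculation leading to (A.10), with $\phi\equiv0$, gives local asymptotic normality with information $\mathcal I$. Lemma A.5 yields the lower bound $\rho_0(P)$. $\square$

**PROOF OF COROLLARY 1.** For fixed $m$, the law of the sample is continuous on $\mathcal S$ in total variation, by Scheffé's lemma. The risk of $T_m$ is therefore continuous. The function $\rho_*$ is continuous by Lemma A.1. Hence the sets

$$
\mathcal F_k=\big\{P'\in\mathcal S:\ E_{P'}\ell\{m^{1/2}(T_m-\beta')\}\le\rho_*(P')-1/k\ \text{ for all }m\ge k\big\}
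$$

are closed, and their union is the set in question.

Suppose that $\mathcal F_k$ had an interior point $P'$. For small $\delta$ and all $m\ge k$, the maximal risk over $\mathcal N_\alpha(P',\delta)$ would be at most $\rho_*(P')-1/(2k)$. This contradicts Theorem 4 at $P'$, so the union is meager.

For the last assertion, $\rho_0$ is also continuous, by dominated convergence. So $\rho_0<\rho_*$ on an open set containing $P$, and no nonempty open subset of a Baire space is meager. $\square$
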